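\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}

\title{Verlinde factorization with coefficients in differential forms}
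\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a factorization formula for the twisted Hirzebruch genus of
reductions of Hamiltonian loop group actions. Its constant term is the
formula of Meinrenken and Woodward for Riemann-Roch numbers. The structure
group may be any compact Lie group, the quotients may be singular, and the
moment map need not be proper. Conversely, the exterior powers of the
cotangent bundle span all tensor bundles for which a factorization formula
can exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Verlinde numbers \cite{V} of a surface can be computed by cutting the
surface along circles and summing over labels for the new boundary
components \cite{TUY}. Meinrenken and Woodward \cite{MW} showed that this
rule is a general property of Hamiltonian loop group actions. If $G$ is
compact, connected and simply connected, and $M$ is a pre-quantized
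Hamiltonian $L(G\times G)$-manifold at level $m$ with proper moment map, then
\begin{equation}\label{eq:MW}
\RR(M\qu LG,L)=\sum_{\mu\in m\Alc\cap\Lambda^*}\RR(M_{\mu,*\mu},L),
\end{equation}
where $\Alc$ is the fundamental alcove and $\Lambda^*$ the weight lattice.
The Riemann-Roch numbers of pre-quantum line bundles have since been studied
through fixed point formulas by Alekseev-Meinrenken-Woodward \cite{AMW},
through twisted $K$-homology by Meinrenken \cite{Me}, and through Dirac
operators on non-compact manifolds by Loizides-Song \cite{LS}. Coefficient
bundles of higher rank are best understood on the moduli stack of bundles
over a curve. There the index formulas of Teleman \cite{Te2} and
Teleman-Woodward \cite{TW} lead to deformations of the Verlinde algebra; see
also Korff \cite{Ko}, Gukov-Pei \cite{GP} and Andersen-Gukov-Pei \cite{AGP}.
For general loop group spaces with proper moment map, Loizides \cite{Lo}
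proved index formulas which compute indices on regular quotients at
sufficiently large level.

In this paper we determine all tensor bundles on $X=M\qu LG$ to which
\eqref{eq:MW} extends. They are the integer combinations of the bundles
$\wedge^pT^*X$. To write down the formula, form the twisted Hirzebruch genus
\begin{equation}\label{eq:chi}
\chi_t(X,L)=\sum_p(-t)^p\,\RR(X,L\otimes\wedge^pT^*X).
\end{equation}
In the situation of \eqref{eq:MW} we prove, at every level, that
\begin{equation}\label{eq:sc}
\chi_t(M\qu LG,L)=\sum_{\mu\in m\Alc\cap\Lambda^*}\
\prod_i\big(1-t^{d_i(\mu)}\big)\ \chi_t(M_{\mu,*\mu},L),
\end{equation}
where the $d_i(\mu)$ are the degrees of the basic invariant polynomials of
the stabilizer $(LG)_\mu$. Setting $t=0$ gives \eqref{eq:MW}.

Theorem \ref{th:main} is the general form of \eqref{eq:sc}. It holds for the
loop groups and twisted loop groups of all compact Lie groups, and it
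replaces properness of the moment map by compactness of the quotient and
finite dimensionality of the cross-sections. Theorem \ref{th:sharp} is the
converse. The main step in the proof of Theorem \ref{th:main} is to construct
a ``Dehn twist'' of $M\qu LG$ and to complete its mapping torus to a
degeneration with normal crossings. The strata of the special fiber are
quotients by compact groups, and both sides of the formula decompose over
these strata in the same way. We never divide by the tori used for cutting,
so the argument needs no genericity assumptions.

Several ingredients come from earlier work. The plan of cutting the alcove and
passing to cross-sections is that of \cite{MW}, and the cuts are Lerman's
\cite{Le}. Degenerations built from multiple cuts appear in Tehrani-Zinger
\cite{TZ}, and our gluing formula has the shape of the formula for the
motivic nearby fiber \cite{Bi}. We treat singular quotients with the
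localization theory of Paradan \cite{Pa} and Paradan-Vergne \cite{PV}. That
quantization commutes with reduction for differential forms was shown by
Teleman \cite{Te1} for projective varieties; related symplectic results are
due to Guillemin-Sternberg-Weitsman \cite{GSW} and Agapito \cite{Ag}.
Section \ref{sec:quant} puts this finite-dimensional principle into the form
we need, and we claim no novelty for it. All our results are identities of
indices. We do not construct isomorphisms of cohomology groups.

\section{Statement of results}

\subsection{Loop groups and reduced spaces}\label{ss:setup}
Let $G$ be a compact Lie group with an invariant inner product on $\g$, and
let $\mathcal P\to S^1=\R/\Z$ be a principal $G$-bundle. We write $LG$ for
its gauge group, in a fixed Sobolev class greater than $\frac12$, and $L\g^*$
for the affine space of connections with one derivative less. If $G$ is
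connected, $LG$ is the loop group. We fix a central extension $\widehat{LG}$
by a circle. We also fix an equivariant affine embedding of $L\g^*$ into the
level one hyperplane in the dual of its Lie algebra, with linear part given by
the inner product and integration. The level is thus absorbed into the inner
product.

Let $H$ be a second compact Lie group, which may be trivial. We consider
weakly symplectic Banach manifolds $M$ with a Hamiltonian action of
$LG\times LG\times H$. The moment map is written
$$(\Phi_+,-\Phi_-,\Psi),\qquad \Phi_\pm:M\to L\g^*,\quad
\Psi:M\to\mathfrak h^*,$$
with $(\Phi_+,\Phi_-,\Psi)$ equivariant. Pre-quantum bundles $L\to M$ are
equivariant for $\widehat{LG}\times\widehat{LG}\times H$, and the central
circles act with weights $1$ and $-1$. Reversing the second circle converts
these conventions into those of \cite{MW}, and our diagonal action of $LG$
into their anti-diagonal action.

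We say that $M$ has {\bf finite type} if its quotient by the two based gauge
groups is finite-dimensional. Equivalently, its cross-sections are
finite-dimensional. This is automatic when the moment map is proper.

The stabilizer $K_\mu=(LG)_\mu$ of $\mu\in L\g^*$ is compact. Let $\hat K_\mu$
be its pre-image in $\widehat{LG}$. The spaces to be compared are
\begin{align*}
M_\red&=\{\Phi_+=\Phi_-,\ \Psi=0\}/(LG\times H),\\
M_{\mu,*\mu}&=\{\Phi_+=\Phi_-=\mu,\ \Psi=0\}/(K_\mu\times K_\mu\times H).
\end{align*}
Let $\Pi_\mu$ be the finite set of irreducible representations of $\hat K_\mu$
whose differential is the scalar $2\pi i\mu$. It is non-empty for only
finitely many orbits in $L\g^*$. Define a polynomial $w_\mu$ with coefficients
in the representation ring $R(\pi_0K_\mu)$ by
\begin{equation}\label{eq:w}
w_\mu^{-1}=\sum_{j\ge0}t^j\,\big(\Sym^j\kk_{\mu,\C}\big)^{K_\mu^0},
\end{equation}
where $K_\mu^0$ is the identity component. By Chevalley's theorem $w_\mu$ is
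indeed a polynomial, and it equals $\prod_i(1-t^{d_i(\mu)})$ if $K_\mu$ is
connected.

For a quotient at a regular value, $\chi_t$ is the polynomial \eqref{eq:chi}
of the reduced orbifold. For singular quotients it is a power series in
$\Z[[t]]$, defined in Section \ref{ss:def}, which depends only on a
neighborhood of the level set. In the setting of \cite{MW} its constant term
is the Riemann-Roch number defined by desingularization (Remark
\ref{rem:const}). We denote bundles induced by $L$ again by $L$, and extend
$\chi_t$ linearly over $\Z[t]$ in the bundle.

\subsection{Factorization}

\begin{theorem}\label{th:main}
Let $G$ and $H$ be compact Lie groups, and let $M$ be a Hamiltonian
$LG\times LG\times H$-manifold of finite type with pre-quantum bundle $L$. If
$M_\red$ is compact, then
\begin{equation}\label{eq:main}
\chi_t(M_\red,L)=\sum_{\mu\in L\g^*/LG}\ \sum_{\tau\in\Pi_\mu}
\chi_t\Big(M_{\mu,*\mu},\,L\otimes\big((w_\mu\otimes\tau^*)\boxtimes\tau\big)\Big).
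\end{equation}
\end{theorem}

If $G$ is connected and simply connected, all $K_\mu$ are connected. At level
$m$, the set $\Pi_\mu$ then has one element for $\mu\in m\Alc\cap\Lambda^*$
and is empty for all other orbits. Hence \eqref{eq:main} becomes
\eqref{eq:sc}.

Every $E\in R(U(n))$ defines a virtual bundle $E(T^*X)$ on a symplectic
orbifold $X$ of dimension $2n$, and one may hope for a factorization formula
for each $E$. Whatever its terms are, such a formula must give zero when all
the spaces $M_{\mu,*\mu}$ are empty. This requirement already excludes every
bundle not covered by Theorem \ref{th:main}.

\begin{theorem}\label{th:sharp}
Let $G\ne\{1\}$ be connected and simply connected, let $n\ge1$, and let
$E\in R(U(n))$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is an integer combination of
$\wedge^0\C^n,\dots,\wedge^n\C^n$.
\item[(b)] Let $M$ be any pre-quantized Hamiltonian $LG\times LG$-manifold with
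proper moment map, at any level $m>0$. Suppose that $X=M\qu LG$ is a quotient
at a regular value, that $\dim X=2n$, and that $M_{\mu,*\mu}=\emptyset$ for all
$\mu\in m\Alc\cap\Lambda^*$. Then $\RR(X,L\otimes E(T^*X))=0$.
\end{enumerate}
\end{theorem}

\subsection{Moduli spaces of flat connections}
Let $G$ be connected and simply connected, and let $\Sigma$ be a compact
oriented surface whose boundary circles are marked by level $m$ weights $\nu$.
Give each closed component a puncture marked by $0$. Write
$\mathcal Z(\Sigma;\nu)$ for the genus $\chi_t$ of the moduli space of flat
connections, presented as the reduction at $\nu$ of the loop group space
$\mathcal M(\Sigma)$ of \cite[\S2.1]{MW}. If $\Sigma$ arises from $\hat\Sigma$ by
gluing two boundary circles, then $\mathcal M(\Sigma)=\mathcal M(\hat\Sigma)\qu LG$
\cite[\S2.2]{MW}. Theorem \ref{th:main}, applied to the cross-section of
$\mathcal M(\hat\Sigma)$ at $\nu$ with $H=K_\nu$, gives
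$$\mathcal Z(\Sigma;\nu)=\sum_{\mu\in m\Alc\cap\Lambda^*}w_\mu\,
\mathcal Z(\hat\Sigma;\nu,\mu,*\mu).$$

\begin{example}
The following check is not used later. For $G=SU(2)$ one has
$w_0=w_m=1-t^2$, and $w_\mu=1-t$ for $0<\mu<m$. The moduli space of a pair of
pants with markings $a,b,c$ is a point if
$|a-b|\le c\le\min(a+b,2m-a-b)$, and is empty otherwise. Its stabilizer is
$\{\pm1\}$ in the interior of this tetrahedron, $SU(2)$ at the vertices, and
$U(1)$ on the rest of the boundary. For $a+b+c$ even, the local normal form
gives $\mathcal Z=1$, $(1-t^2)^{-1}$ and $(1-t)^{-1}$ respectively. For $a+b+c$
odd, $\mathcal Z=0$.

Take genus two, $m=4$, and one marking $\nu=4$. A pants decomposition yields
$$6(1-t^2)+12(1-t)+(1-t)^3=19-15t-3t^2-t^3.$$
The moduli space is an intersection of two quadrics in $\C P^5$, with
$L=\mathcal O(2)$. The Euler and conormal sequences and Serre duality give
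$\chi(\Omega^p(2))=19,15,-3,1$ for $p=0,1,2,3$, in agreement with this sum.
\end{example}

\section{Hamiltonian loop group actions}

Hamiltonian vector fields are defined by $\iota(X_h)\omega=dh$, so that
$\pi|z|^2$ generates the flow $z\mapsto e^{-2\pi ia}z$ on $\C$. A pre-quantum
bundle may have any rank. It is a Hermitian bundle with a connection of scalar
curvature $-2\pi i\omega$. The {\bf Kostant lift} of $X_h$ is its horizontal
lift plus scalar multiplication by $2\pi ih$, and Lie algebras are required to
act by the Kostant lifts of the moment map. We call a function {\bf integral}
on an open set if it is smooth there and its Kostant lift generates an action
of $\R/\Z$ over that set.

\subsection{Cross-sections}\label{ss:cross}
We recall the structure of the gauge action; see \cite{PS} for connected $G$
and \cite{FHT} in general. For $v\in L\g^*$, regard $\kk_v$ as a space of
one-forms by $\xi\mapsto\xi\,ds$. Every sufficiently small open ball $U_v$
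about $v$ in $v+\kk_v$ is a slice. Restriction identifies it with a ball in
the level one hyperplane of $\hat\kk_v^*$.

Fix a smooth connection $v_0$ and a maximal torus $T\subset K_{v_0}$, with
integral lattice $\Lambda$. Then $T$ is a maximal torus of $K_v$ for every
$v\in v_0+\t$. After moving $v_0$ inside $v_0+\t$, we may assume that it
restricts to a weight of the pre-image of $T$ in $\widehat{LG}$. This splits
the extension over $T$. Taking $v_0$ as origin, we identify
$v_0+\t=\t=\t^*$. Then
$$L\g^*/LG=\t/\Waff,$$
where $\Waff$ is the discrete group of isometries induced by the gauge
transformations preserving $\t$. It preserves the weight lattice $\Lambda^*$
and contains the translations by $\Lambda$. In particular the inner product on
$\t$ is rational, and $\t/\Waff$ is compact. We write $d$ for its quotient
metric. The orbits with $\Pi_\mu\neq\emptyset$ form the finite set
$\Lambda^*/\Waff$.

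Let $M$ be as in Section \ref{ss:setup}, of finite type. The cross-sections
$\Phi_+^{-1}(U_v)\cap\Phi_-^{-1}(U_{v'})$ are finite-dimensional pre-quantized
Hamiltonian $\hat K_v\times\hat K_{v'}\times H$-manifolds. The proof in
\cite[\S3.2]{MW} uses only the slice property and the moment map condition. It
shows that $T_xM$ is the $\omega$-orthogonal direct sum of the tangent space to
the cross-section and the weakly symplectic subspace
$(\kk_v^\perp\oplus\kk_{v'}^\perp)\cdot x$. We put
$$Y_v=\Phi_+^{-1}(U_v)\cap\Phi_-^{-1}(U_v).$$
Thus $M_{\mu,*\mu}$ is the quotient of $Y_\mu$ by $K_\mu\times K_\mu\times H$
for the moment map $(\Phi_+-\mu,\,\mu-\Phi_-,\,\Psi)$. For
$\tau,\tau'\in\Pi_\mu$ the bundle $L\otimes(\tau'^*\boxtimes\tau)$ is
pre-quantum for this moment map. If the diagonal $LG$ acts freely on
$\{\Phi_+=\Phi_-\}$, then $M\qu LG$ is a finite-dimensional Hamiltonian
$H$-manifold, covered by the open sets $Y_v\qu K_v$.

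\subsection{Framings}

\begin{definition}
A {\bf framing} of $M$ is a pre-quantized Hamiltonian
$LG\times LG\times H\times H'$-manifold $M'$ of finite type, with $H'$ compact,
such that $H'$ and the diagonal $LG$ each act freely on their zero level sets,
and $M'\qu H'=M$ as pre-quantized Hamiltonian manifolds.
\end{definition}

For simply connected $G$ one obtains a framing by gluing a pair of pants to
$M$ and taking the cross-section at $0$ for one new boundary circle. This is
the presentation used to define singular Riemann-Roch numbers in
\cite[\S4.3]{MW}. In general one can use minimal coupling, with a connection of
the kind considered in \cite{LMS}.

\begin{lemma}
Every $M$ of finite type has a framing.
\end{lemma}

\begin{proof}
Let $\mathcal P_s$ be the fiber over $s\in S^1$, and $\vartheta_s$ its
Maurer-Cartan form. Let the first factor $LG$ act diagonally on
$M\times\mathcal P_0$. For $0\le s\le1$ let
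$\gamma_s:M\times\mathcal P_0\to\mathcal P_s$ be parallel transport for the
connection $\Phi_+$. Choose $\varphi\in C_c^\infty(0,1)$ with integral one. Then
$$\vartheta=\int_0^1\varphi(s)\,\gamma_s^*\vartheta_s\,ds$$
is an $LG\times LG\times H$-invariant connection on the principal $G$-bundle
$M\times\mathcal P_0\to M$.

On $M\times\mathcal P_0\times\g^*$ put $\alpha=\langle\zeta,\vartheta\rangle$,
where $\zeta\in\g^*$. Use the two-form $\omega+d\alpha$, and the connection
$\nabla-2\pi i\alpha$ on the pull-back of $L$. The moment map changes by
contraction with $-\alpha$. Up to sign, the moment map for $G$ is $\zeta$, and
$\Phi_+$ changes by the one-form $\varphi(s)[\gamma_s,\zeta]\,ds$ with values
in the adjoint bundle. So the new $\Phi_+$ again takes values in $L\g^*$. The
quotient by the based gauge groups is still finite-dimensional.

The two-form is weakly non-degenerate along $\zeta=0$. By the orthogonal
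decomposition in Section \ref{ss:cross}, weak non-degeneracy can be tested on
cross-sections, and is therefore an open condition. Let $M'$ be the open set
where it holds. Then $G$ acts freely and $M'\qu G=M$. The diagonal $LG$ acts
freely, since a gauge transformation fixing a connection and a point of
$\mathcal P_0$ is trivial.
\end{proof}

\subsection{Twist flows}

\begin{definition}
A {\bf twist system} on a pre-quantized Hamiltonian manifold is a family
$g_1,\dots,g_N$ of bounded continuous invariant functions such that
\begin{enumerate}
\item $\min_i g_i\le-4$ everywhere;
\item on $\{g_i<0\}$ the function $g_i$ is smooth, and has a complete
Hamiltonian flow preserving every $g_j$;
\item $g_i-g_j$ is integral on $\{g_i<0\}\cap\{g_j<0\}$.
\end{enumerate}
\end{definition}

The flows of the $g_i$ commute, and by (3) their time one maps agree on
overlaps. The resulting automorphism plays the role of a Dehn twist.

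\begin{lemma}\label{lem:twist}
For every $\eta>0$ there are points $v_1,\dots,v_N\in\t$, closed balls
$B_i\subset U_{v_i}$ about $v_i$ of diameter at most $\eta$, and invariant
functions $g_i$ on $L\g^*$ vanishing outside $LG\cdot B_i$, such that
$(g_i\circ\Phi_+)$ and $(g_i\circ\Phi_-)$ are twist systems on $M$. Their flows
preserve $\Phi_\pm$. Hence they induce twist systems on cross-sections and on
free quotients.
\end{lemma}

\begin{proof}
Let $\xi\in\t$. The points of $\xi+\kk_\xi$ fixed by $K_\xi$ are the points of
$\t$ fixed by the normalizer of $T$ in $K_\xi$. This is the fixed set of a
finite subgroup of $\Waff$, so points of $\Lambda^*\otimes\Q$ are dense in it.
If $v\in U_\xi$ is such a point, then $K_v=K_\xi$, and every open ball about
$v$ in $U_\xi$ is a slice. By compactness, $\t/\Waff$ is therefore covered by
the images of the interiors of finitely many closed balls
$B_i\subset U_{v_i}$, with rational centers $v_i$ and rational radii
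$r_i\le\eta/2$.

For an integer $\ell>0$ put
$$g_i(\xi)=\ell\,\big(|\xi-v_i|^2-r_i^2\big),\qquad\xi\in B_i.$$
Extend $g_i$ by invariance to $LG\cdot B_i$, and by zero elsewhere. It is
continuous, and smooth where it is negative. Condition (1) holds for large
$\ell$.

By equivariance it suffices to compute the flows at a point $x$ with
$\xi=\Phi_+(x)\in\t$. If $g_i(\xi)<0$, there is $v_i'\in\Waff v_i$ with
$g_i(\xi)=\ell(|\xi-v_i'|^2-r_i^2)$, and the differential of $g_i$ at $\xi$ is
$2\ell(\xi-v_i')\in\t$. Indeed, the two functionals agree on the slice and
vanish along the orbit. The flow line through $x$ is thus
$a\mapsto\exp(2a\ell(\xi-v_i'))\cdot x$. It preserves $\Phi_\pm$, which gives (2).

If also $g_j(\xi)<0$, then $g_i(\xi)-g_j(\xi)=\langle\xi,\lambda\rangle+c$, where
$$\lambda=2\ell(v_j'-v_i'),\qquad c=\ell\big(|v_i'|^2-|v_j'|^2-r_i^2+r_j^2\big).$$
Over the flow line of $g_i-g_j$ through $x$, the lifted flow is the action of
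$e^{2\pi iac}\exp(a\lambda)$. The points of the orbits $\Waff v_i$ have a
common denominator. For sufficiently divisible $\ell$ we therefore always have
$\lambda\in\Lambda$ and $c\in\Z$, which gives (3). The argument for $\Phi_-$ is
the same.
\end{proof}

\section{Quantization}\label{sec:quant}

In this section and the next, manifolds are finite-dimensional and
pre-quantized, but need not be compact. Groups are compact, but need not be
connected. We write $\lambda_{-t}E=\sum(-t)^p\wedge^pE$ and
$\Sym_tE=\sum t^j\Sym^jE=(\lambda_{-t}E)^{-1}$.

\subsection{Localized Riemann-Roch characters}\label{ss:facts}
Let $Y$ be a Hamiltonian $K$-manifold with moment map $\Phi$. Choose an
invariant compatible almost complex structure, and identify $\kk^*$ with $\kk$
by an invariant inner product. An equivariant map $\phi:Y\to\kk$ defines the
vector field $\phi_Y(y)=\phi(y)\cdot y$. It also defines the symbol
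$\sigma_\phi(y,v)$, given by Clifford multiplication by $v+\phi_Y(y)$ on
$\wedge_\C T_yY$.

Let $V\subset Y$ be invariant, open and relatively compact, and suppose that
$\phi_Y$ has no zero on $\partial V$. Then $\sigma_\phi$ is transversally
elliptic over $V$. We write $\RR(V,\phi,E)$ for its index with coefficients in
an equivariant bundle $E$. We use the following results.

\begin{enumerate}
\item (\cite{At}; see also \cite[\S\S3--4]{PV}.) The index of transversally
elliptic symbols is homotopy invariant and multiplicative, and satisfies
excision. It is preserved by direct images under closed embeddings. Its
invariant part under a freely acting factor of the group is the index on the
quotient. If $K=K'\times S$ and $\phi$ takes values in $\mathfrak s$, then
$\sigma_\phi$ is transversally elliptic for $S$. In that case
$\RR(V,\phi,E)^S$ lies in $R(K')$ and is compatible with restriction to
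subgroups of $K'$.

\item (\cite{Pa}, \cite[\S8]{PV}.) Let $\phi=\Phi$. The zeros of $\Phi_Y$ in
$V$ lie over finitely many orbits $K\cdot\beta$, and $\RR(V,\Phi,E)^K$ is the
sum of their contributions. If $0$ is a regular value, it contributes the
Riemann-Roch number of the reduced bundle over the reduced orbifold.

\item (\cite[Theorem 8.6]{PV}.) Let $\beta\ne0$. Let $\nu_\pm$ be the parts of
the normal bundle of $Y^\beta$, and $\n_\pm$ the parts of $\kk_\C$, on which
$\beta$ has positive and negative weights. The contribution of $K\cdot\beta$ is
the $K_\beta$-invariant part of the character of $Y^\beta$, localized at
$\Phi^{-1}(\beta)$, with coefficients in
\begin{equation}\label{eq:PV}
(-1)^{\operatorname{rk}\nu_+}E\otimes\det\nu_+\otimes\Sym(\nu_+\oplus\nu_-^*)
\otimes\lambda_{-1}(\n_+\oplus\n_-).
\end{equation}
It vanishes if all weights of $\beta$ on this class are positive
\cite[Lemma 4.1]{PV}.
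\end{enumerate}

\subsection{The genus of a singular quotient}\label{ss:def}
There is a neighborhood of $\Phi^{-1}(0)$ in which $\Phi_Y$ vanishes only on
$\Phi^{-1}(0)$, for every choice of inner product. To see this, let $y$ lie in
a tubular neighborhood of an orbit in $\Phi^{-1}(0)$, and suppose
$\xi\cdot y=0$. Then $\xi$ fixes the segment from $y$ to the orbit. So
$\langle\Phi,\xi\rangle$ is constant along this segment, and hence zero. Now
take $\xi=\Phi(y)$.

\begin{definition}
Suppose that $\Phi^{-1}(0)$ is compact, and let $V$ be a small neighborhood of
it. We put
$$\chi_t(Y\qu K,L)=\RR(V,\Phi,\E_t)^K,\qquad
\E_t=L\otimes\lambda_{-t}T^*Y\otimes\Sym_t\kk_\C .$$
\end{definition}

By homotopy invariance this does not depend on the choices. We often omit $L$.
If $0$ is a regular value, then $TY$ restricts on $\Phi^{-1}(0)$ to the sum of
$\kk_\C$ and the pull-back of $T(Y\qu K)$. By (2) the definition then agrees
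with \eqref{eq:chi}.

The terms on the right of \eqref{eq:main} are defined using the cross-sections
$Y_\mu$. The left side is defined using a framing:
$$\chi_t(M_\red,L)=\chi_t\big((M'\qu LG)\qu(H\times H'),L\big).$$
We shall prove \eqref{eq:main} for every framing, so the choice does not
matter.

\begin{proposition}\label{prop:loc}
Let $V\supset\Phi^{-1}(0)$ be any invariant, relatively compact open set such
that $\Phi_Y$ has no zero on $\partial V$. Then
$\RR(V,\Phi,\E_t)^K=\chi_t(Y\qu K)$.
\end{proposition}

\begin{proof}
Let $\beta\ne0$. Near $\Phi^{-1}(\beta)$ the manifold $Y^\beta$ lies in the
symplectic cross-section at $\beta$. The normal bundle of this cross-section is
trivial, with fiber $T_\beta(K\cdot\beta)=\n_+$. Hence $\nu_+=\n_+\oplus A$ for
some bundle $A$. Since $\n_+^*=\n_-$, the factor $\lambda_{-t}\n_+^*$ of
$\lambda_{-t}T^*Y$ cancels the factor $\Sym_t\n_-$ of $\Sym_t\kk_\C$. For
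$E=\E_t$, the class \eqref{eq:PV} is thus, up to sign, the product of $L$ with
\begin{gather*}
\det A\otimes\lambda_{-t}A^*,\qquad
\det\n_+\otimes\lambda_{-1}(\n_+\oplus\n_-),\qquad
\lambda_{-t}(T^*Y^\beta\oplus\nu_-^*),\\
\Sym_t(\kk_{\beta,\C}\oplus\n_+),\qquad \Sym(\nu_+\oplus\nu_-^*).
\end{gather*}
All weights of $\beta$ on these five factors are non-negative, and its weight
on $L$ is $|\beta|^2$. By (3) the contribution of $K\cdot\beta$ is zero.
\end{proof}

\begin{lemma}\label{lem:free}
Let $Z$ be a Hamiltonian $K\times S$-manifold whose moment map $(\Phi,\Psi)$ has
compact zero level set. Suppose that $K$ acts freely on this set, and shrink $Z$
so that $K$ acts freely on $Z$. Then
$\chi_t(Z\qu(K\times S))=\chi_t((Z\qu K)\qu S)$.
\end{lemma}

\begin{proof}
Let $q:Q=\Phi^{-1}(0)\to Z_0=Z\qu K$ be the quotient map. Near the zero level
set, identify $Z$ equivariantly with $Q\times B$, where $B\subset\kk^*$ is a
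ball and $\Phi$ is the projection. Let $\Psi_0$ be the moment map of $Z_0$, and
$V_0$ a small neighborhood of its zero level set. Put $V=q^{-1}(V_0)\times B$.
Choose an $S$-invariant connection on $Q$, and let $b:Q\to\kk$ be the vertical
part of the vector field $(\Psi_0)_Q$.

Consider the linear homotopy from $(C\Phi,\Psi)$ to $(C\Phi-b,\Psi_0)$, where
$C>0$. If $B$ is small, its vector fields have no zeros over $\partial V_0$,
because their projections to $Z_0$ are close to $(\Psi_0)_{Z_0}$. If $C$ is then
taken large, they have no zeros over $\partial B$, because $K$ acts freely. The
initial map is the moment map for a rescaled inner product. By Proposition
\ref{prop:loc}, the invariant part of its character is
$\chi_t(Z\qu(K\times S))$.

The final vector field is the horizontal lift of $(\Psi_0)_{Z_0}$ plus the
vertical field generated by $C\Phi$. Deform the almost complex structure so that
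$TZ=q^*TZ_0\oplus\kk_\C$. On covectors orthogonal to the $K$-orbits, the final
symbol is the product of $q^*\sigma_{\Psi_0}$ and the Bott symbol of $B$. It is
therefore the direct image of $q^*\sigma_{\Psi_0}$ under $Q\to Q\times B$.
Moreover $\lambda_{-t}T^*Z\otimes\Sym_t\kk_\C=q^*\lambda_{-t}T^*Z_0$. By (1), the
invariant part of the index is $\chi_t(Z_0\qu S)$.
\end{proof}

\subsection{Factorization for compact groups}
For a compact group $K$ and $\mu\in\kk^*$, let $\Pi_\mu$ be the set of
irreducible representations of the stabilizer $K_\mu$ with differential
$2\pi i\mu$, and define $w_\mu$ by \eqref{eq:w}. For $\tau\in\Pi_\mu$ the bundle
$E_\tau=K\times_{K_\mu}\tau$ is pre-quantum over the coadjoint orbit
$\mathcal O_\mu$. Put
$$P_\tau=\RR(\mathcal O_\mu,E_\tau\otimes\lambda_{-t}T^*\mathcal O_\mu)\in R(K)[t],$$
and extend this linearly over $\Z[t]$ in $\tau$. For connected $K$ these are the
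Hall-Littlewood polynomials, and \eqref{eq:orth} below is their orthogonality
relation \cite{Mac}. By the Borel-Weil theorem and highest weight theory for
disconnected groups \cite[Chapter IV]{KV}, the constant terms of the $P_\tau$
run through the irreducible representations of $K$. Hence the $P_\tau$ span
$R(K)[[t]]$ over $\Z[t]$ modulo any power of $t$. Put
$$\langle f,f'\rangle=\big(f\otimes f'^*\otimes\Sym_t\kk_\C\big)^K.$$

Let $Z$ be a Hamiltonian $K\times S$-manifold with moment map $(\Phi,\Psi)$, and
suppose that $\Psi^{-1}(0)$ is compact. For a small neighborhood $V$ of
$\Psi^{-1}(0)$, let
$$f_Z=\RR\big(V,\Psi,L\otimes\lambda_{-t}T^*Z\otimes\Sym_t\mathfrak s_\C\big)^S
\in R(K)[[t]].$$
Write $Z(\mu)=\Phi^{-1}(U)$ for the cross-section defined by a slice
$U\subset\kk_\mu^*$ at $\mu$. We give it the moment map $(\Phi-\mu,\Psi)$.

\begin{lemma}\label{lem:shift}
For $\tau\in\Pi_\mu$ one has
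$\chi_t\big(Z(\mu)\qu(K_\mu\times S),L\otimes\tau^*\big)=\langle f_Z,P_\tau\rangle$.
\end{lemma}

\begin{proof}
Let $\Phi'$ be the moment map for $K$ on $Z\times\mathcal O_{-\mu}$, and use the
bundle $L\boxtimes E_\tau^*$. For small $\epsilon>0$, the vector fields of
$(a\Phi',\Psi)$ with $0\le a\le\epsilon$ have no zeros on
$\partial V\times\mathcal O_{-\mu}$. Take the invariant part of the character
with coefficients in $\E_t$. At $a=0$ it equals $\langle f_Z,P_\tau\rangle$, by
multiplicativity. At $a=\epsilon$ it equals
$\chi_t((Z\times\mathcal O_{-\mu})\qu(K\times S))$, by Proposition \ref{prop:loc}.

The symplectic submanifold $K\times U\subset T^*K$ carries commuting free
actions of $K$ and $K_\mu$, with moment maps $(k,\xi)\mapsto-k\cdot\xi$ and
$\xi-\mu$. The trivial bundle with fiber $\tau^*$ is pre-quantum for them. The
quotient of $Z\times(K\times U)$ by $K_\mu$ is $Z\times\mathcal O_{-\mu}$, and its
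quotient by $K$ is $Z(\mu)$. Apply Lemma \ref{lem:free} to both.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $Z$ be a Hamiltonian $K\times K\times S$-manifold for which the zero level
set of $S$ is compact. Then, for the diagonal action of $K$, the series
$\chi_t(Z\qu(K\times S),L)$ equals
$$\sum_{\mu\in\kk^*/K}\ \sum_{\tau\in\Pi_\mu}
\chi_t\Big(Z(\mu,-\mu)\qu(K_\mu\times K_\mu\times S),\,
L\otimes\big((w_\mu\otimes\tau^*)\boxtimes\tau\big)\Big).$$
\end{proposition}

\begin{proof}
First apply Lemma \ref{lem:shift} to a coadjoint orbit with bundle $E_{\tau'}$.
It shows that $\langle P_{\tau'},P_\tau\rangle=0$ if $\tau$ and $\tau'$ belong to
different orbits. If both lie in $\Pi_\mu$, the cross-section is a point, and
$$\langle P_{\tau'},P_\tau\rangle
=(\tau'\otimes\tau^*\otimes\Sym_t\kk_{\mu,\C})^{K_\mu}
=(\tau'\otimes\tau^*\otimes w_\mu^{-1})^{\pi_0K_\mu}.$$
Since $w_\mu$ is self-dual, it follows that
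\begin{equation}\label{eq:orth}
\langle P_{\tau'},P_{w_\mu\otimes\tau}\rangle=\delta_{\tau'\tau}.
\end{equation}
Now apply Lemma \ref{lem:shift} to $Z$, once for the diagonal $K$ with the
trivial representation, and once for $K\times K$. The assertion becomes the
case $f=f_Z$ of the identity
$$\big(f|_K\otimes\Sym_t\kk_\C\big)^K=\sum_{\mu,\tau}
\langle f,\,P_{w_\mu\otimes\tau}\boxtimes P_\tau^*\rangle,
\qquad f\in R(K\times K)[[t]].$$
Modulo a power of $t$, every $f$ is a finite sum of elements
$P_{\tau'}\boxtimes f'$. For such an element both sides equal
$(P_{\tau'}\otimes f'\otimes\Sym_t\kk_\C)^K$, by \eqref{eq:orth}.
\end{proof}

\section{Symplectic surgery}

\subsection{Symplectic cutting}\label{ss:cut}
Let $W$ be a Hamiltonian $K$-manifold. A {\bf cutting system} is a family
$s_1,\dots,s_N$ of continuous invariant functions with the following property:
on $\{s_i<2\}\cap\bigcap_j\{s_j>-2\}$ the function $s_i$ is integral, and its
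flow preserves every $s_j$. Put $\T=\R/\Z$. We construct a Hamiltonian
$K\times\T^N$-manifold $W^\#$ whose reduction by $\T^N$ is the cut of $W$ along
$\{s_1\ge0,\dots,s_N\ge0\}$.

Replace $W$ by $\bigcap_j\{s_j>-2\}$. Write $s=s_1$, and let $\rho_a$ be its
flow. Consider
\begin{align*}
W'&=\{(w,z)\in W\times\C:\ s(w)<2,\ |s(w)-\pi|z|^2|<1\},\\
W''&=\{(w,a,\psi)\in W\times\T\times(-1,1):\ s(w)>1\},
\end{align*}
with the product symplectic forms, using $da\wedge d\psi$ on the cylinder. The
functions $\psi=s-\pi|z|^2$ on $W'$ and $\psi$ on $W''$ are integral. Over
$1<s<2$, glue $W''$ to $W'$ by
$$(w,a,\psi)\mapsto\Big(\rho_a(w),\ e^{2\pi ia}\sqrt{(s(w)-\psi)/\pi}\Big).$$
This map is equivariant and preserves $\psi$. It pulls back the symplectic form
to $\omega+da\wedge ds-da\wedge d(s-\psi)=\omega+da\wedge d\psi$. The two
pre-quantum bundles agree along $a=0$, and the Kostant lifts of $\psi$ extend
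this identification to the whole overlap. The glued manifold is Hausdorff,
because $s$ is continuous on it and $W'=\{s<2\}$, $W''=\{s>1\}$.

Functions on $W$ invariant under $\rho_a$ define functions on the glued
manifold. In particular $s_2,\dots,s_N$ form a cutting system on it, whose flows
act on the variable $w$ only. Repeating the construction gives $W^\#$, with
moment map $(\psi_1,\dots,\psi_N)$ for $\T^N$. Each point of $W^\#$ lies over a
point of $W$, which is well defined up to the flows. The following properties
are clear for one cut and follow in general by induction.

\begin{enumerate}
\item[(C1)] Over $\bigcap_i\{s_i>1\}$, the manifold $W^\#$ is the product of this
set with $\T^N\times(-1,1)^N$.
\item[(C2)] There is a continuous, $K$-invariant, $\T^N$-equivariant map
$(z_1,\dots,z_N):W^\#\to\C^N$ with $\pi|z_i|^2=s_i-\psi_i$. Locally $W^\#$ is an
open subset of some $W\times\C^J\times T^*\T^{N-|J|}$. There the $z_j$ with
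$j\in J$ are the coordinates of $\C^J$, and the other $z_i$ do not vanish.
\item[(C3)] Let $C\subset W$ be invariant under the flows, with
$C\cap\bigcap_i\{s_i\ge0\}$ compact. Then the points over $C$ with
$\psi_1=\dots=\psi_N=0$ form a compact set.
\end{enumerate}

\begin{remark}\label{rem:const}
Let $K$ be connected, $L$ a line bundle, and $Y$ a Hamiltonian $K$-manifold with
compact zero level set. Shrink $Y$ so that its moment map is proper over a ball.
Choose a small admissible rational polytope around $0$ as in \cite[\S5.2]{MW}.
Suitable multiples of its defining functions form a cutting system, and
$Y^\#\qu\T^N$ is a compact orbifold which agrees with $Y$ near the zero level
set. By Lemmas \ref{lem:free} and \ref{lem:shift}, the constant term of
$\chi_t(Y\qu K)$ is the invariant part of the Riemann-Roch character of this
orbifold. By Meinrenken-Sjamaar \cite{MS}, that is the Riemann-Roch number of a
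partial desingularization of $Y\qu K$. So the constant term of \eqref{eq:sc} is
\eqref{eq:MW}, also for singular quotients.
\end{remark}

\subsection{The gluing formula}\label{ss:glue}
Let $g_1,\dots,g_N$ be a twist system on a Hamiltonian $K$-manifold $Y$. On
$Y\times\R^2$, with form $\omega+d\theta\wedge du$, put
$$s_i=u+g_i.$$
The time one maps of the Kostant lifts of the $s_i$ are defined over
$\{g_i<0\}$, and they agree on overlaps. Together they give an automorphism of
the pre-quantized Hamiltonian manifold $Y\times\R^2$ which increases $\theta$ by
one. Let $W$ be the quotient by this automorphism. On $W$ the function $s_i$ is
integral over $\{g_i<0\}$. If $s_i<2$ and all $s_j>-2$, then
$g_i<\min_jg_j+4\le0$. Hence the $s_i$ form a cutting system on $W$.

For non-empty $I\subset\{1,\dots,N\}$ define
$$D_I(Y)=\{z_i=0\text{ for all }i\in I\}\subset W^\#.$$
By (C2) this is a closed invariant symplectic submanifold. It lies over
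$\{g_i<0\}$ for each $i\in I$. It is glued from open subsets of products of $Y$
with fixed symplectic manifolds, by means of the flows of the $g_i$. Therefore
the operation $D_I$ commutes with passage to cross-sections and to free
quotients.

\begin{theorem}\label{th:glue}
If the zero level set of $Y$ is compact, then so is that of each $D_I(Y)$, and
$$\chi_t(Y\qu K)=\sum_{I\ne\emptyset}(-1)^{|I|-1}\,\frac{1-t^{|I|}}{1-t}\
\chi_t\big(D_I(Y)\qu(K\times\T^N)\big).$$
\end{theorem}

\begin{proof}
We first exhibit $\bigcup_iD_{\{i\}}(Y)$ as a fiber of a map to $\C$. The time
$a$ flow of each $s_i$ multiplies the function $e^{-2\pi i\theta}$ on $W$ by
$e^{-2\pi ia}$. At each cut, pull this function back to $W'$, and extend it to
$W''$ as its pull-back times $e^{-2\pi ia}$. We obtain
$\Theta:W^\#\to U(1)$ such that $F=\Theta z_1\cdots z_N$ is invariant under
$K\times\T^N$. In the region (C1) we have $F=e^{-2\pi i\theta}|F|$. Put
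$$F'=\frac{\max(u,1)}{\max(|F|,1)}\,F.$$
Since the $g_i$ are bounded, we can choose $u_0>2$ such that $\{u\ge u_0-1\}$ lies
in the region (C1) and $F'=ue^{-2\pi i\theta}$ there. For $0\le c\le u_0$ the
zeros of $F'-c$ lie in $\{u\le u_0\}$. The zero set of $F'-u_0$ is
$$\tilde Y=\{\theta=0,\ u=u_0\}=Y\times\T^N\times(-1,1)^N.$$
This is a symplectic submanifold disjoint from all $D_I(Y)$. The differential of
$F'$ trivializes its normal bundle and respects the symplectic orientation. By
Lemma \ref{lem:free}, $\chi_t(\tilde Y\qu(K\times\T^N))=\chi_t(Y\qu K)$.

Let $\Phi^\#$ be the moment map of $W^\#$. By (C3), the part of its zero level
set with $u\le u_0+1$ is compact. This proves the first assertion. Let $\Omega$
be a small compact invariant neighborhood of that part, and let $\mathcal K$ be
the equivariant $K$-group of the pair $(\Omega,\Omega\cap\{u\ge u_0+1\})$. For
$\alpha\in\mathcal K$ the product $\sigma_{\Phi^\#}\otimes\alpha$ is a
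transversally elliptic symbol on the interior of $\Omega$. Let
$\operatorname{ind}(\alpha)$ be the invariant part of its index with
coefficients in $\E_t$. This defines a $\Z[[t]]$-linear map
$\mathcal K[[t]]\to\Z[[t]]$.

Let $x_i$ be the inverse of the character by which $z_i$ transforms. Let
$\delta_i\in\mathcal K$ be the class of the complex $z_i:x_i\to\C$, and let
$\delta$ be the class of $F:\C\to\C$. The homotopies above show that $\delta$ is
also the class of $F'-u_0$. Thus $\prod_{i\in I}\delta_i$ and $\delta$ are the
Thom classes of $D_I(Y)$ and $\tilde Y$.

The vector field of $\Phi^\#$ is tangent to each of these submanifolds. So the
product of $\sigma_{\Phi^\#}$ with the Thom class is the direct image of the
corresponding symbol on the submanifold. The conormal bundles are
$\bigoplus_{i\in I}x_i$ and $\C$. With $e_i=\delta_i/(1-tx_i)$, we obtain
\begin{equation}\label{eq:ind}
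\operatorname{ind}\Big(\prod_{i\in I}e_i\Big)=\chi_t\big(D_I(Y)\qu(K\times\T^N)\big),
\qquad \operatorname{ind}(\delta)=(1-t)\,\chi_t(Y\qu K).
\end{equation}

It remains to compute in the ring $(\Z\oplus\mathcal K)[[t]]$. For
$\alpha\in\mathcal K$ one has $x_i\alpha=(1-\delta_i)\alpha$. The class of a
composition of bundle maps is the sum of their classes, so
$\delta=\sum_ix_1\cdots x_{i-1}\delta_i$. Together with the definition of $e_i$,
this gives
$$1-\delta=\prod_i(1-\delta_i),\qquad 1-e_i=(1-\delta_i)(1-te_i).$$
Also $\delta e_i=0$, since the supports are disjoint. Hence
$$\prod_i(1-e_i)=(1-\delta)\prod_i(1-te_i)=\prod_i(1-te_i)-\delta.$$
This says that $\delta=\sum_I(-1)^{|I|-1}(1-t^{|I|})\prod_{i\in I}e_i$. Now apply
\eqref{eq:ind}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We apply the gluing formula to both sides of \eqref{eq:main}, and then compare
the pieces using Proposition \ref{prop:compact}. Write
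$L_\mu=\sum_{\tau\in\Pi_\mu}L\otimes((w_\mu\otimes\tau^*)\boxtimes\tau)$.

Let $M'$ be a framing. The cross-sections of $M$ are free quotients of those of
$M'$ by $H'$. By Lemma \ref{lem:free}, the right side of \eqref{eq:main} does not
change if we replace $(M,H)$ by $(M',H\times H')$. We may therefore assume that
the diagonal $LG$ acts freely on its zero level set, and that the left side is
$\chi_t(X\qu H)$ with $X=M\qu LG$.

Next we find a substitute for properness. The cross-sections show that the orbit
space $M/(LG\times LG\times H)$ is locally compact and Hausdorff. Its subset
$\{d(\Phi_+,\Phi_-)=0,\ \Psi=0\}$ is the image of $M_\red$, and so is compact.
Choose a relatively compact open neighborhood of this subset. There is $\eta>0$
such that $d(\Phi_+,\Phi_-)>\eta$ at all boundary points of the neighborhood
where $\Psi=0$. Replace $M$ by the pre-image of the neighborhood. This changes
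neither side of \eqref{eq:main}, and now
$\{d(\Phi_+,\Phi_-)\le\eta,\ \Psi=0\}$ has compact image in the orbit space.
Choose $v_i,B_i,g_i$ for this $\eta$ as in Lemma \ref{lem:twist}. Then the sets
$$C_i=\{x\in Y_{v_i}:\ \Phi_+(x)\in B_i,\ \Phi_-(x)\in B_i,\ \Psi(x)=0\}$$
are compact, since their quotients by the compact groups
$K_{v_i}\times K_{v_i}\times H$ are closed subsets of that image.

Apply Theorem \ref{th:glue} to $X$ and to each $Y_\mu$, with the twist system
$(g_i\circ\Phi_+)$. The coefficients are the same in all cases. So it suffices to
prove, for each $I$, that
\begin{equation}\label{eq:piece}
\chi_t\big(D_I(X)\qu(H\times\T^N),L\big)=\sum_\mu
\chi_t\big(D_I(Y_\mu)\qu(K_\mu^2\times H\times\T^N),L_\mu\big).
\end{equation}
Fix $i\in I$, and put $v=v_i$ and $D=D_I(Y_v)$. The spaces in \eqref{eq:piece} lie
over $\{g_i\circ\Phi_+<0\}$. Hence $D_I(X)=D\qu K_v$, and by Lemma
\ref{lem:free} the left side is $\chi_t(D\qu(K_v\times H\times\T^N))$. On the
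right, only orbits which meet $U_v$ contribute. They correspond to the
$K_v$-orbits in $U_v$. For $\mu\in U_v$, the group $K_\mu$ is the stabilizer of
$\mu$ in $K_v$, and $D_I(Y_\mu)$ is the cross-section $D(\mu,-\mu)$. Thus
\eqref{eq:piece} is a statement about the finite-dimensional Hamiltonian
$\hat K_v\times\hat K_v\times H\times\T^N$-manifold $D$.

To obtain the compactness needed in Proposition \ref{prop:compact}, we cut $D$
again, using
$$s_j'=2+(g_j-g_i)\circ\Phi_-,\qquad j\ne i.$$
If all $s_k'>-2$, then $g_i\circ\Phi_-<0$. If in addition $s_j'<2$, then
$g_j\circ\Phi_-<0$. The flows of the functions $g_j\circ\Phi_-$ commute with
those used to construct $D$. By Lemma \ref{lem:twist}, the $s_j'$ therefore form
a cutting system on $D$. Put $Z=D^\#$ and $S=H\times\T^N\times\T^{N-1}$.

On the zero level set of $\T^N$ in $D$ we have $s_i=0\le s_j$. This means
\begin{equation}\label{eq:cell}
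u=-g_i\circ\Phi_+,\qquad g_i\circ\Phi_+\le g_j\circ\Phi_+\quad\text{for all }j.
\end{equation}
Where all $s_j'\ge0$, we have $g_i\circ\Phi_-\le-2$. So the zero level set of $S$
in $Z$ lies over $C_i$, and $u$ is bounded on it. By (C3), applied to both cuts,
this level set is compact.

On each of the zero level sets which enter \eqref{eq:piece} we have
$\Phi_+=\Phi_-$. Then \eqref{eq:cell} gives $s_j'\ge2$ for all $j\neq i$. Near
these sets, $Z$ is the product of $D$ with $\T^{N-1}\times(-1,1)^{N-1}$, by (C1).
By Lemma \ref{lem:free}, no term of \eqref{eq:piece} changes if we replace $D$ by
$Z$ and $H\times\T^N$ by $S$.

Now apply Proposition \ref{prop:compact} to $Z$, with $K=\hat K_v$. The resulting
identity differs from \eqref{eq:piece} only by the central circles. In every term
these act trivially on the manifold and on the coefficient bundle, so each of
them contributes a factor $(1-t)^{-1}$. There is one such circle on the left, and
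there are two on the right. On the other hand, the polynomial \eqref{eq:w} for
$\hat K_\mu$ is $(1-t)w_\mu$. The identity is therefore \eqref{eq:piece}
multiplied by $(1-t)^{-1}$. This proves Theorem \ref{th:main}. \qed

\section{Proof of Theorem \ref{th:sharp}}

Theorem \ref{th:main} shows that (a) implies (b). Suppose that (a) fails. We
construct a counterexample to (b) in which $X$ is a weighted projective space.

Let $\sum f_ax^a$, $a\in\Z^n$, be the character of $E$. The exterior powers span
the symmetric polynomials of degree at most one in each variable. Hence
$f_a\ne0$ for some $a\notin\{0,1\}^n$. The restriction map
$R(U(n+1))\to R(U(n))$ is onto, since the target is generated by the exterior
powers and $\det^{-1}$. So there is a symmetric Laurent polynomial $\sum F_bx^b$
in $x_0,\dots,x_n$ which becomes $\sum f_ax^a$ at $x_0=1$. For $z\in\Z^{n+1}$ put
$$\gamma(z)=\sum_{b\le z}F_b+(-1)^n\sum_{b>z}F_b,$$
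where the inequalities are required in every coordinate.

For $q\in\Z_{>0}^{n+1}$ let $\mathbb P(q)$ be the weighted projective space,
regarded as an orbifold. It satisfies
$T^*\mathbb P(q)\oplus\C=\bigoplus_i\mathcal O(-q_i)$, and the usual \v Cech
computation gives
$$\RR(\mathbb P(q),\mathcal O(c))=\#\{z\ge0:\ q\cdot z=c\}
+(-1)^n\#\{z<0:\ q\cdot z=c\}.$$
Since $E(T^*\mathbb P(q))=\sum F_b\,\mathcal O(-q\cdot b)$, it follows that
\begin{equation}\label{eq:wps}
\RR\big(\mathbb P(q),\mathcal O(c)\otimes E(T^*\mathbb P(q))\big)
=\sum_{q\cdot z=c}\gamma(z).
\end{equation}

We claim that $\gamma(z)\ne0$ for some $z$ with both a positive and a negative
coordinate. Suppose first that some $a$ with $f_a\ne0$ has a negative coordinate.
Take such an $a$ which is minimal in the product order. Then
$\gamma(z_0,a)=f_a$ for $z_0\gg0$. Otherwise some $a$ with $f_a\ne0$ has a
coordinate at least $2$, and we take a maximal one. Then
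$\gamma(z_0,a_1-1,\dots,a_n-1)=(-1)^nf_a$ for $z_0\ll0$. This proves the claim.
Fix such a $z$. Since $\gamma$ is symmetric, we may assume $z_0<0$.

The cone of real vectors $q>0$ with $q\cdot z>0$ is open and non-empty. The
support of $\gamma$ lies in the union of a translate of the positive orthant and
a translate of the negative orthant. So, as $q$ varies in a compact subset of the
cone, the hyperplanes $\{x:q\cdot(x-z)=0\}$ meet this support within a fixed
finite set. Call $q$ {\bf good} if $z$ is the only point of the support on its
hyperplane. The good vectors form an open dense subcone. Choose a good integer
vector $q'$, and put
$$q=Rq'+(1,0,\dots,0),\qquad c=q\cdot z,\qquad h(x)=-q'\cdot(x-z),$$
where $R$ is a large integer. Then $q$ is good and $c>0$, so \eqref{eq:wps} equals
$\gamma(z)\ne0$. The simplex $\Delta=\{x\in\R_{\ge0}^{n+1}:q\cdot x=c\}$ stays
bounded as $R\to\infty$, and on it $h(x)=(x_0-z_0)/R$. For large $R$ we therefore
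have
\begin{equation}\label{eq:gap}
0<h<1\quad\text{on }\Delta.
\end{equation}

It remains to realize this example by a loop group space. Let $r$ be the rank of
$G$, and identify $\Lambda^*$ with $\Z^r$. Give $\C P^{n+1}$ the pre-quantum
bundle $\mathcal O(c+1)$, so that its toric moment map $x=(x_0,\dots,x_n)$ has
image $\{x\ge0,\ \sum x_i\le c+1\}$. Give $r-1$ copies of $\C P^1$ the bundle
$\mathcal O(2)$ and moment maps $y_2,\dots,y_r$ with image $[-1,1]$. On
$Y=\C P^{n+1}\times(\C P^1)^{r-1}$ put
$$\Phi_-=\nu+(h(x),0,\dots,0),\qquad
\Phi_+=\Phi_-+(q\cdot x-c,\,y_2,\dots,y_r),$$
where $\nu\in\Lambda^*$. All components are integral and Poisson commute. So
$(\Phi_+,-\Phi_-)$ is the moment map of a pre-quantized action of $T\times T$.

For every sufficiently large $m$, we can choose $\nu$ such that $\Phi_+$ and
$\Phi_-$ take values in the interior of $m\Alc$. Symplectic induction
\cite[\S3.2]{MW} then gives a Hamiltonian manifold
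$M=(LG\times LG)\times_{T\times T}Y$ at level $m$, pre-quantized by the induced
line bundle. Its moment map is proper, because $Y$ is compact.

The simplex $\Delta$ contains neither the origin nor a point with
$\sum x_i=c+1$. Hence $0$ is a regular value of $\Phi_+-\Phi_-$, and
$$X=M\qu LG=Y\qu T=\mathbb P(q),$$
with reduced line bundle $\mathcal O(c)$. By \eqref{eq:gap}, there is no point of
$Y$ at which $\Phi_+=\Phi_-\in\Lambda^*$. So $M_{\mu,*\mu}$ is empty for all
$\mu\in m\Alc\cap\Lambda^*$, while $\RR(X,L\otimes E(T^*X))=\gamma(z)\ne0$. Thus
(b) fails. \qed

\begin{thebibliography}{99}

\bibitem{Ag} J. Agapito, \emph{A weighted version of quantization commutes with
reduction for a toric manifold}, arXiv:math/0307318.

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward, \emph{The Verlinde formulas
as fixed point formulas}, J. Symplectic Geom. 1 (2001).

\bibitem{AGP} J. E. Andersen, S. Gukov, D. Pei, \emph{The Verlinde formula for Higgs
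bundles}, arXiv:1608.01761.

\bibitem{At} M. F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture
Notes in Math. 401, Springer, 1974.

\bibitem{Bi} F. Bittner, \emph{On motivic zeta functions and the motivic nearby
fiber}, Math. Z. 249 (2005).

\bibitem{TZ} M. Farajzadeh Tehrani, A. Zinger, \emph{Normal crossings degenerations
of symplectic manifolds}, Peking Math. J. 2 (2019).

\bibitem{FHT} D. Freed, M. Hopkins, C. Teleman, \emph{Loop groups and twisted
$K$-theory III}, Ann. of Math. 174 (2011).

\bibitem{GSW} V. Guillemin, S. Sternberg, J. Weitsman, \emph{Signature
quantization}, J. Differential Geom. 66 (2004).

\bibitem{GP} S. Gukov, D. Pei, \emph{Equivariant Verlinde formula from fivebranes
and vortices}, arXiv:1501.01310.

\bibitem{KV} A. Knapp, D. Vogan, \emph{Cohomological induction and unitary
representations}, Princeton Univ. Press, 1995.

\bibitem{Ko} C. Korff, \emph{Cylindric versions of specialised Macdonald functions
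and a deformed Verlinde algebra}, arXiv:1110.6356.

\bibitem{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

\bibitem{Lo} Y. Loizides, \emph{Index formula for Hamiltonian loop group spaces},
arXiv:2106.03813.

\bibitem{LMS} Y. Loizides, E. Meinrenken, Y. Song, \emph{Spinor modules for
Hamiltonian loop group spaces}, arXiv:1706.07493.

\bibitem{LS} Y. Loizides, Y. Song, \emph{Norm-square localization and the
quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.

\bibitem{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic
type}, Ramanujan Institute, Madras, 1971.

\bibitem{Me} E. Meinrenken, \emph{Twisted $K$-homology and group-valued moment
maps}, arXiv:1008.1261.

\bibitem{MS} E. Meinrenken, R. Sjamaar, \emph{Singular reduction and quantization},
Topology 38 (1999).

\bibitem{MW} E. Meinrenken, C. Woodward, \emph{A symplectic proof of Verlinde
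factorization}, arXiv:dg-ga/9612018; published as \emph{Hamiltonian loop group
actions and Verlinde factorization}, J. Differential Geom. 50 (1998), 417--469.
Section numbers refer to the arXiv version.

\bibitem{Pa} P.-E. Paradan, \emph{Localization of the Riemann-Roch character},
J. Funct. Anal. 187 (2001).

\bibitem{PV} P.-E. Paradan, M. Vergne, \emph{Witten non abelian localization for
equivariant $K$-theory, and the $[Q,R]=0$ theorem}, Mem. Amer. Math. Soc. 261
(2019). Numbering as in arXiv:1504.07502.

\bibitem{PS} A. Pressley, G. Segal, \emph{Loop groups}, Oxford Univ. Press, 1986.

\bibitem{Te1} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of
Math. 152 (2000).

\bibitem{Te2} C. Teleman, \emph{$K$-theory of the moduli of bundles over a Riemann
surface and deformations of the Verlinde algebra}, arXiv:math/0306347.

\bibitem{TW} C. Teleman, C. Woodward, \emph{The index formula for the moduli of
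$G$-bundles on a curve}, Ann. of Math. 170 (2009).

\bibitem{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on
universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19
(1989).

\bibitem{V} E. Verlinde, \emph{Fusion rules and modular transformations in 2D
conformal field theory}, Nuclear Phys. B 300 (1988).

\end{thebibliography}

\end{document}
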